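# Privacy of the Pitman–Yor synthesizer by deleting one record

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menicucci, Beraha, Favaro and Lazzarini proved that sampling synthetic data from the Pitman–Yor posterior predictive distribution is differentially private at the instance level. We derive their theorem, with the same constants, from one identity for a single draw, which telescopes. The proof uses only the sampling rule. The same idea gives worst-case $\big(0,\tfrac{m}{\theta+n+m-1}\big)$-differential privacy for every discount $\sigma\in[0,1)$, and this is optimal at $\sigma=0$. We also give one short proof of their two utility theorems.

## 1. Previous results and what is new

The mechanism of Menicucci, Beraha, Favaro and Lazzarini [1] takes $n$ confidential records and releases the next $m$ draws of the Pitman–Yor urn [2]. Their paper proves four theorems.

* **The main privacy theorem** [1, Theorem 1] gives instance-level differential privacy (DP) for $\sigma\in[0,1)$. Its proof takes the $m$-step densities from the exchangeable partition probability function. It computes their ratio separately for four types of neighbouring dataset, and then passes through probabilistic DP.

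* **Worst-case privacy** [1, Theorem 2] is proved for $\sigma=0$ and
$$\delta>\max\Big\{\frac{m}{\theta+n+m-1},\ \frac{2m}{(\theta+n)(e^\varepsilon-1)}\Big\}.\tag{1}$$
The proof uses the main theorem, beta-binomial laws and Markov's inequality. No worst-case guarantee is given for $\sigma>0$.

* **Wasserstein rates** [1, Theorems 3 and 4] are proved for the Dirichlet–multinomial and Dirichlet process mechanisms. Both proofs use the Fournier–Guillin bound for i.i.d. samples [3]. The first also uses a posterior contraction theorem [4], and the second a dyadic transport argument [5].

I know of no other proofs of the two privacy theorems. For the Dirichlet process posterior, a slower Wasserstein rate appears in [6]. Fournier–Guillin rates also follow from a general contraction theorem of Passeggeri, Shenoy and Ye [7, Theorem 5.19].

This note compares two neighbouring datasets with the $n-1$ records they share, rather than with each other. Its contributions are as follows.

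1. Section 2 proves the main theorem at full strength. It needs no partition formula, no dominating measure and no cited result. A single identity covers all four types of neighbour.
2. Section 3 gives a shorter proof of a stronger form of [1, Theorem 2]. The second term in (1) disappears, $\varepsilon=0$ is allowed, and every $\sigma\in[0,1)$ is covered. This result appears to be new.
3. Section 4 proves [1, Theorems 3 and 4] together, without [4] or [5]. The rates and the multiplier technique are known, and the contribution is the shorter derivation.

No result of [1] is used.

## 2. The main theorem

### The mechanism

Let $H$ be a nonatomic probability measure on a Polish space $\mathbb X$. Fix $\sigma\in[0,1)$, $\theta>-\sigma$ and $n,m\ge1$.

For a finite sequence $v$ in $\mathbb X$, let $n_v(c)$ be the number of occurrences of $c$, and let $k_v$ be the number of distinct values. Juxtaposition denotes concatenation. The *urn* of $v$ and the *weight* of a value $c$ are
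$$\mu_v=(\theta+\sigma k_v)H+\sum_{c\in v}(n_v(c)-\sigma)\,\delta_c,
\qquad
w_v(c)=\begin{cases}n_v(c)-\sigma,&c\in v,\\ \theta+\sigma k_v,&c\notin v,\end{cases}$$
where the sum is over distinct values. Neither depends on the order of $v$. To include the case $n=1$, we set $k_\varnothing=1$ for the empty sequence. All weights are then positive.

For nonempty $v$, the urn has mass $\theta+|v|$. Starting from a dataset $x\in\mathbb X^n$, the mechanism draws from the normalized urn and appends the result, $m$ times. Thus its output $z=(z_1,\dots,z_m)$ has law
$$Q_x=\frac{M_x}{(\theta+n)_m},\qquad M_v(dz):=\prod_{r=1}^m\mu_{vz_1\cdots z_{r-1}}(dz_r),$$
where $(s)_m=s(s+1)\cdots(s+m-1)$.

Two datasets are *neighbours* if they differ in exactly one coordinate. As in [1], the mechanism is *instance-level $(\varepsilon,\delta)$-DP at $x$* if
$$Q_x(\Gamma)\le e^\varepsilon Q_{x'}(\Gamma)+\delta$$
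for every neighbour $x'$ and every Borel set $\Gamma\subseteq\mathbb X^m$. It is *$(\varepsilon,\delta)$-DP* if this holds at every $x$.

### Statement

Let $x$ have distinct values $x_1^*,\dots,x_j^*$, with counts $n_1,\dots,n_j$. Let $S_i$ be the number of copies of $x_i^*$ in the output, and $K$ the number of distinct output values not in $x$. For $n_l\ge2$ and $k\ge1$, put
$$A_l=\frac{n_l+S_l-1-\sigma}{n_l-1-\sigma},\qquad B_t=\frac{n_t+S_t-\sigma}{n_t-\sigma},\qquad C_k=\frac{\theta+\sigma(k+K)}{\theta+\sigma k}.$$
The bad events of [1] are the following.

| | $n_l\ge2$ | $n_l=1$ |
|---|---|---|
| $\mathcal E^{\rm old}_{l,t}$, $t\ne l$ | $\{A_l>e^\varepsilon B_t\}$ | $\{S_l\ge1\}\cup\{C_{j-1}>e^\varepsilon B_t\}$ |
| $\mathcal E^{\rm new}_{l}$ | $\{A_l>e^\varepsilon C_j\}$ | $\{S_l\ge1\}$ |

Let $\delta^\sharp(\varepsilon,x)$ be the largest $Q_x$-probability of any of these events.

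**Theorem A** ([1, Theorem 1]). *For every $\varepsilon\ge0$ and $\delta\ge\delta^\sharp(\varepsilon,x)$, the mechanism is instance-level $(\varepsilon,\delta)$-DP at $x$.*

### Proof

Fix a sequence $u$. For a value $c$, let
$$R_c(z)=\frac{w_{uz}(c)}{w_u(c)},\qquad D_c=\{z:\ c\in z\text{ and }c\notin u\}.$$
So $R_c$ is the factor by which the output raises the weight of $c$. The event $D_c$ is empty when $c\in u$.

**Lemma.** *Outside $D_c$, we have $M_{uc}(dz)=R_c(z)\,M_u(dz)$.*

*Proof.* For a single draw, we claim that
$$\mu_{vc}(dy)=\frac{w_{vy}(c)}{w_v(c)}\,\mu_v(dy),\tag{2}$$
except at the point $y=c$ when $c\notin v$.

* If $c\in v$, then $w_{vy}(c)=w_v(c)+\mathbf 1\{y=c\}$, and both sides equal $\mu_v+\delta_c$.
* If $c\notin v$ and $y\ne c$, then $w_{vy}(c)=w_v(c)+\sigma\mathbf 1\{y\notin v\}$. Since $H$ is nonatomic, both sides equal $\mu_v+\sigma H$. (For empty $v$, the ratio is instead $1$ and both sides equal $\mu_\varnothing$.)

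Multiply (2) over $r=1,\dots,m$, with $v=uz_1\cdots z_{r-1}$ and $y=z_r$. The ratios telescope to $R_c(z)$. ∎

*Proof of Theorem A.* After reordering, write $x=ua$ and $x'=ub$, where $a=x_l^*$ and $b\ne a$. Set
$$\mathcal E=D_a\cup\{R_a>e^\varepsilon R_b\}.$$
Outside $\mathcal E\cup D_b$, the lemma gives
$$M_x=R_aM_u\le e^\varepsilon R_bM_u=e^\varepsilon M_{x'}.$$
Also $Q_x(D_b)=0$, because a fixed value absent from $x$ is almost surely never drawn. Hence
$$Q_x(\Gamma)\le e^\varepsilon Q_{x'}(\Gamma)+Q_x(\mathcal E).$$

It remains to match notation. The event $D_a$ is empty if $n_l\ge2$, and is $\{S_l\ge1\}$ if $n_l=1$. Outside $D_a\cup D_b$, we read off $R_a$ and $R_b$ from the definition of $w$. If neither $a$ nor $b$ is in $u$, they are equal. Otherwise
$$R_a=\begin{cases}A_l,&n_l\ge2,\\ C_{j-1},&n_l=1,\end{cases}
\qquad
R_b=\begin{cases}B_t,&b=x_t^*,\\ C_j,&b\notin x.\end{cases}$$
So, up to the null set $D_b$, the event $\mathcal E$ is an entry of the table. Therefore $Q_x(\mathcal E)\le\delta^\sharp(\varepsilon,x)$. ∎

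The lemma is a form of Bayes' rule for exchangeable data:
$$\frac{p(z\mid u,c)}{p(z\mid u)}=\frac{p(c\mid u,z)}{p(c\mid u)}.$$
Likewise, (2) expresses the known two-step symmetry of exchangeable prediction rules [8]. Checking it directly avoids conditioning on null events.

## 3. Worst-case privacy

**Theorem B.** *Let $\delta_*=m/(\theta+n+m-1)$. For every $\sigma\in[0,1)$, all neighbours $x,x'$ and every Borel set $\Gamma$,*
$$Q_x(\Gamma)\le Q_{x'}(\Gamma)+\delta_*.$$
*Thus the mechanism is $(\varepsilon,\delta_*)$-DP for every $\varepsilon\ge0$.*

Since $\delta_*$ is the first term in (1), this contains [1, Theorem 2].

*Proof.* Adding a record only adds mass to the urn: $\mu_{vc}\ge\mu_v$ for all $v$ and $c$. Hence $M_{uc}\ge M_u$. With $x=ua$ and $x'=ub$,
$$M_x(\Gamma)-M_{x'}(\Gamma)\le(M_x-M_u)(\Gamma)\le(M_x-M_u)(\mathbb X^m)\le(\theta+n)_m-(\theta+n-1)_m.$$
The last step is an equality for $n\ge2$. For $n=1$ it holds because $\mu_\varnothing$ has mass $\theta+\sigma\ge\theta$. After division by $(\theta+n)_m$, the right side becomes
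$$1-\frac{\theta+n-1}{\theta+n+m-1}=\delta_*.\qquad∎$$

Splitting off a component common to two output laws is a familiar step in the analysis of subsampling [9]. Here that component is the urn run without the disputed record.

**Proposition (sharpness).** *Suppose $\theta+n\ge1$, which is automatic if $n\ge2$ or $\sigma=0$. If the mechanism is $(\varepsilon,\delta)$-DP for some finite $\varepsilon$, then $\delta\ge(1-\sigma)\delta_*$. In particular, for $\sigma=0$ the optimal $\delta$ is exactly $\delta_*$, for every $\varepsilon\ge0$.*

*Proof.* Take $a\notin u$ and $b\neq a$, so that $Q_{ub}(D_a)=0$. Under $Q_{ua}$, the weight of $a$ is $1-\sigma$ until $a$ is first drawn. Therefore
$$\delta\ge Q_{ua}(D_a)=1-\prod_{r=0}^{m-1}\Big(1-\frac{1-\sigma}{\theta+n+r}\Big).$$
To bound the right side, toss independent coins with head probabilities $1/(\theta+n+r)$, and keep each head independently with probability $1-\sigma$. The right side is the probability that some head is kept. By telescoping, some head appears with probability $\delta_*$. The first head is then kept with probability $1-\sigma$. ∎

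## 4. Utility

Now let $\mathbb X\subset\mathbb R^d$ be bounded, with diameter $\Delta$. Take a Dirichlet process prior with parameter measure $\theta H$, where $\theta>0$ and $H$ is *any* probability measure on $\mathbb X$. This covers two cases.

* Nonatomic $H$ gives the case $\sigma=0$ of [1, Theorem 4].
* A finite set $\mathbb X=\{a_1,\dots,a_k\}$ with $\theta H=\sum_i\alpha_i\delta_{a_i}$ gives the Dirichlet–multinomial model of [1, Theorem 3], there labelled $\sigma<0$. We need only $\alpha_i>0$, whereas [1] assumes $\alpha_i\ge2$.

Let $X_1,\dots,X_n$ be i.i.d. from a law $p_0$ on $\mathbb X$, and let $P$ be drawn from the posterior. Given $X$ and $P$, the $m$ synthetic records are i.i.d. from $P$. Write $e_m^Z$ for their empirical measure.

We use three standard facts.

**(a) Kantorovich duality.** For signed measures of total mass zero, $\|\nu\|=\sup\{\int f\,d\nu: f\text{ is 1-Lipschitz}\}$ is a norm. For probability measures, $W_1(p,q)=\|p-q\|\le\Delta$.

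**(b) The i.i.d. rate** [3, Theorem 1], which is also an input to [1]. There is a constant $L=L(d,\mathbb X)$ such that, for every law $p$ on $\mathbb X$, the empirical measure $e_k$ of $k$ i.i.d. draws from $p$ satisfies
$$\mathbb E\,W_1(e_k,p)\le\rho(k):=L\begin{cases}k^{-1/2},&d=1,\\ k^{-1/2}\log(1+k),&d=2,\\ k^{-1/d},&d\ge3.\end{cases}$$
In all three cases $\sqrt k\,\rho(k)$ is nondecreasing.

**(c) Conjugacy** [10]. The posterior is a Dirichlet process with parameter measure $\theta H+\sum_i\delta_{X_i}$. By the gamma construction of Dirichlet vectors, we may therefore write
$$P=\frac{GF+\sum_{i=1}^n\xi_i\delta_{X_i}}{T},\qquad T=G+\sum_{i=1}^n\xi_i.$$
Here $F$ is a draw from the prior, $G\sim\mathrm{Gamma}(\theta,1)$ and $\xi_i\sim\mathrm{Exp}(1)$, all independent of each other and of $X$. The total $T$ is independent of the normalized weights, and hence of $P$.

**Theorem C.** *Put $\eta_n=2\rho(n)+\theta\Delta/(\theta+n)$ and $\varepsilon_{m,1}=\mathbb E\,W_1(e^Z_m,P)$. Then*
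$$\mathbb E\,W_1(P,p_0)\le\eta_n,\qquad\big|\mathbb E\,W_1(e_m^Z,p_0)-\varepsilon_{m,1}\big|\le\eta_n,\qquad\varepsilon_{m,1}\le\rho(m).$$

Since $\eta_n=O(\rho(n))$, this contains [1, Theorems 3 and 4].

*Proof.* Use (c), the mean $\mathbb ET=\theta+n$, and the identity $\xi_i=\int_0^\infty\mathbf 1\{\xi_i>t\}\,dt$. They give
$$\begin{aligned}(\theta+n)\,\mathbb E\|P-p_0\|
&=\mathbb E\Big\|G(F-p_0)+\sum_i\xi_i(\delta_{X_i}-p_0)\Big\|\\
&\le\theta\Delta+\int_0^\infty\mathbb E\Big\|\sum_{i:\,\xi_i>t}(\delta_{X_i}-p_0)\Big\|\,dt.\end{aligned}$$
Given $\xi$, the last sum has $N_t\le n$ i.i.d. terms. It vanishes if $N_t=0$. Otherwise, by (b), its expected norm is at most
$$N_t\,\rho(N_t)\le\sqrt{nN_t}\,\rho(n).$$
Since $\mathbb E\sqrt{N_t}\le\sqrt{\mathbb EN_t}=\sqrt n\,e^{-t/2}$, the integral is at most $2n\rho(n)$. This proves the first bound.

The second bound follows by the triangle inequality. The third is (b) applied conditionally on $P$. ∎

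Slicing the weights at level $t$ is the classical proof of the multiplier inequality for empirical processes [11, Lemma 2.9.1].

The concentration bound [1, Lemma 1], on which the original proof of Theorem 4 rests, is now a corollary. Let $H_n=\mathbb E[P\mid X]$. Jensen's inequality gives $\mathbb E\|H_n-p_0\|\le\eta_n$, and so $\mathbb E\,W_1(P,H_n)\le2\eta_n$.
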